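# A SHORT PROOF OF THE RISK BOUNDS FOR EMPIRICAL RISK MINIMIZATION IN INVERSE PROBLEMS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Klemelä and Mammen on the mean integrated squared error of the $\delta$-net minimizer in linear inverse problems. A comparison of two fixed functions bounds the loss of each point of the net in terms of $\log(1/p)$, where $p$ is the probability that the point is selected. Averaging this inequality proves the theorem, for Gaussian white noise and for density estimation at once. The original constants are recovered, and the logarithm of the size of the net is improved to the Shannon entropy of the estimator. We also reprove, under fewer assumptions and without peeling or adaptive truncation, the bounds for the dense minimizer, and we sharpen the oracle inequality for additive models.

## 1. Introduction

We want to recover a function $f\in L_2(\mathbf R^d)$ from noisy observations of $Af$. Here $A:L_2(\mathbf R^d)\to L_2(\mathbf Y,\nu)$ is a known invertible linear operator, whose inverse may be unbounded. In density estimation, the data $Y_1,\dots,Y_n$ are i.i.d. with $\nu$-density $Af$. In the Gaussian white noise model, we observe $dY_n=(Af)\,d\nu+n^{-1/2}dW$, where $\int h\,dW\sim N(0,\|h\|_2^2)$.

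Let $Q=(A^{-1})^*$. This is a closed linear operator with $\int(Af)(Qg)\,d\nu=\int fg$. All function classes and nets below are taken in its domain. Put

$$
P_nh=\begin{cases}\int h\,dY_n,&\text{white noise},\\ n^{-1}\sum_{i=1}^n h(Y_i),&\text{density estimation},\end{cases}
\qquad
\nu_n(h)=P_nh-\int h\,(Af)\,d\nu .
$$

The $L_2$-empirical risk is $\gamma_n(g)=\|g\|_2^2-2P_n(Qg)$. Equivalently,

$$
\gamma_n(g)=\|g-f\|_2^2-\|f\|_2^2-2\nu_n(Qg).\tag{1}
$$

The main theorem of Klemelä and Mammen (2010), their Theorem 1, bounds the mean integrated squared error (MISE) of the minimizer of $\gamma_n$ over a $\delta$-net. We refer to their paper as KM. Their proof introduces a weighted empirical process whose weights depend on a deviation level. It controls the maximum of this process by a union bound, separately in the two models, and then integrates over the level.

For related problems, a shorter method is known: one sums exponential moments over the candidates and lets the excess risk compensate for the variance. See Barron and Cover (1991), Zhang (2006) and, for the quadratic loss, the offset maximal inequality of Liang, Rakhlin and Sridharan (2015). We keep this compensation, but we need no statement that holds simultaneously over the net. A point can be selected only if its empirical risk does not exceed that of the best approximation to $f$. Chernoff's bound for this one comparison, solved for the loss, is already the inequality to be averaged. No maximal inequality, union bound or tail integration remains.

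The ingredients have a history. Pairwise comparisons on a net go back to Le Cam (1973) and Birgé (1983). The closest idea is that of Russo and Zou (2020), who bound the bias of a selected statistic by the entropy of the selection and relate $\log(1/p)$ to a squared error.

KM also study the minimizer over the whole function class. They use peeling and two chaining lemmas proved in Klemelä and Mammen (2009). In density estimation, the chaining relies on the adaptive truncation of Bass (1985) and Ossiander (1987). Podlewski and Szkutnik (2016) report gaps in the proofs for the dense minimizer and fill them under an added assumption of local finite dimensionality. We need no such assumption.

Our proof for this estimator chains the estimator itself, as in Asadi, Abbe and Verdú (2018). The chain starts at the scale of the rate, as in Liang, Rakhlin and Sridharan (2015). In density estimation, we make the chain decreasing. Its increments are then nonpositive, and sums of independent nonpositive variables have sub-Gaussian upper tails; see Maurer (2003). This makes adaptive truncation unnecessary. Nested brackets are standard [van der Vaart and Wellner (1996), Section 2.5], and Massart and Nédélec (2006) avoid truncation for $L_1$-brackets. We have not seen the sign of the increments used in this way for $L_2$-brackets.

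Sections 2, 3 and 4 state the results for the $\delta$-net minimizer, the dense minimizer and additive models. Together they cover the four upper bound theorems of KM; the minimax lower bound of KM is not discussed. The proofs are in Section 5. The proof of the main theorem consists of Sections 5.1 and 5.2 only.

## 2. $\delta$-net minimizer

Let $f\in\mathcal F$ and let $\mathcal F_\delta$ be a finite $\delta$-net of $\mathcal F$ in $L_2$, with at least two elements. Let $\hat f$ minimize $\gamma_n$ over $\mathcal F_\delta$. Here and below, all selections are taken to be measurable. Write

$$
\varrho=\varrho(Q,\mathcal F_\delta)=\max_{\phi,\phi'\in\mathcal F_\delta,\ \phi\ne\phi'}\frac{\|Q(\phi-\phi')\|_2}{\|\phi-\phi'\|_2}>0.
$$

In density estimation, we assume that

$$
\|Af\|_\infty\le B_\infty,\qquad \max_{\phi\in\mathcal F_\delta}\|Q\phi\|_\infty\le B_\infty'.\tag{2}
$$

KM impose both bounds on all of $\mathcal F$ and apply the second one to the net, in their (66). To treat the two models together, set

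$$
(B,b)=\begin{cases}(1,0),&\text{white noise},\\ (B_\infty,\,2B'_\infty),&\text{density estimation}.\end{cases}\tag{3}
$$

Finally, let $p_\phi=P(\hat f=\phi)$. The Shannon entropy of $\hat f$ is

$$
H(\hat f)=\sum_{\phi:\,p_\phi>0}p_\phi\log(1/p_\phi)\le\log(\#\mathcal F_\delta),\tag{4}
$$

where the inequality follows from the concavity of the logarithm.

**Theorem 1.** *Let $0<\xi<1/2$ and, in density estimation, assume (2). Then*

$$
(1-2\xi)\,E\|\hat f-f\|_2^2\le(1+2\xi)\,\delta^2+\Big(\frac{2B\varrho^2}{\xi}+\frac{2b}{3}\Big)\frac{H(\hat f)}{n}.\tag{5}
$$

*In particular, let $C_\tau>0$ and suppose that*

$$
\begin{cases}
\xi\ge\sqrt{2/C_\tau},&\text{white noise},\\[2pt]
\xi\ge C_\tau^{-1}\Big(4B_\infty'/3+\sqrt{2[8(B_\infty')^2/9+C_\tau B_\infty]}\Big)\ \text{ and }\ \varrho\ge1,&\text{density estimation}.
\end{cases}\tag{6}
$$

*Then*

$$
E\|\hat f-f\|_2^2\le\frac{1+2\xi}{1-2\xi}\,\delta^2+\frac{\xi C_\tau}{1-2\xi}\cdot\frac{\varrho^2\log(\#\mathcal F_\delta)}{n}.\tag{7}
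$$

The theorem is proved in Section 5.2.

**Remark 1.** Theorem 1 of KM is inequality (7), under the same conditions (6), with $\log(\#\mathcal F_\delta)+1$ in place of $\log(\#\mathcal F_\delta)$. Their upper bounds for convolution operators and for the Radon transform therefore follow unchanged.

## 3. Dense minimizer

Now suppose that $\sup_{g\in\mathcal F}\|g\|_2\le B_2<\infty$, that $f\in\mathcal F$ and that the estimator $\hat f\in\mathcal F$ satisfies

$$
\gamma_n(\hat f)\le\inf_{g\in\mathcal F}\gamma_n(g)+\epsilon_n .
$$

For each $\delta>0$, let $\mathcal F_\delta$ be a finite $\delta$-net in the white noise model, and a finite $\delta$-bracketing net in density estimation. Given $c>0$ and $0\le a<1$, define

$$
G(\delta)=\int_0^\delta cu^{-a}\sqrt{\log(\#\mathcal F_u)}\,du .
$$

Both models use the following condition.

**(G)** The integrand of $G$ is nonincreasing and integrable on $(0,B_2]$. The number $\psi_n\in(0,B_2]$ satisfies $\psi_n^2\ge Cn^{-1/2}G(\psi_n)$, where $C>0$.

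With $(B,b)$ as in (3), the conclusion in both models is

$$
E\|\hat f-f\|_2^2\le2\epsilon_n+K\psi_n^2,\qquad
K=\frac{8B}{C^2}+\frac{38\sqrt{2B}}{(1-2^{a-1})C}+\frac{4bB_2^{2a}}{3c^2C^2}.\tag{8}
$$

### 3.1. Gaussian white noise

Minimization over an uncountable class requires a choice of version of $\gamma_n$. As usual, we take a separable one. This means that there are $g_1,g_2,\ldots\in\mathcal F$ such that, almost surely, the points $(g_i,\gamma_n(g_i))$ are dense in the graph of $\gamma_n$ over $\mathcal F$.

**Theorem 2.** *Assume (G) and, for $0<\delta\le B_2$,*

$$
\|Q(g-g')\|_2\le c\delta^{-a}\|g-g'\|_2,\qquad g\in\mathcal F_\delta,\ g'\in\mathcal F_{2\delta}.\tag{9}
$$

*Then (8) holds.*

The proof is in Section 5.4.

### 3.2. Density estimation

The bracketing net $\mathcal F_\delta$ consists of pairs $(g^L,g^U)$ with $\|g^U-g^L\|_2\le\delta$, such that every $g\in\mathcal F$ satisfies $g^L\le g\le g^U$ for some pair. Let $\mathcal F_\delta^L$ and $\mathcal F_\delta^U$ be the sets of lower and upper ends. Inequalities between functions are understood pointwise.

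**Theorem 3.** *Assume (G) and, for $0<\delta\le B_2$,*

$$
\|Q(g-g')\|_2\le c\delta^{-a}\|g-g'\|_2,\qquad g\in\mathcal F_\delta^U,\ g'\in\mathcal F_{\delta}^L.\tag{10}
$$

*Assume also that $\|Af\|_\infty\le B_\infty$, that $\|Qg\|_\infty\le B'_\infty$ for $g\in\mathcal F_{B_2}^L\cup\mathcal F_{B_2}^U$, and that $g\ge0$ implies $Qg\ge0$. Then (8) holds.*

The proof is in Section 5.5.

**Remark 2.** These results contain Theorems 3 and 4 of KM. Their assumptions 1, 3 and 5 and their rate condition give (G) and (9), respectively (10). We do not need their assumptions 2 and 4 or the condition $n\psi_n^{2(1+a)}\to\infty$. The bound (8) holds for every $n$ and every $C>0$ for which (G) is satisfied.

## 4. Additive models

We return to the $\delta$-net minimizer in the white noise model. Suppose that $\mathcal F_\delta\subset\mathcal F_{1,\delta}\oplus\dots\oplus\mathcal F_{p,\delta}$, where $\mathcal F_{j,\delta}$ has $M_j$ elements. Put $\rho_j=\varrho(Q,\mathcal F_{j,\delta})$, with $\rho_j=0$ if $M_j=1$. We take condition (51) of KM in the form in which they apply it: for some $c_0>0$,

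$$
\Big\|\sum_{j=1}^p(\phi_j-\phi_j')\Big\|_2^2\ge c_0\sum_{j=1}^p\|\phi_j-\phi_j'\|_2^2,\qquad\phi_j,\phi_j'\in\mathcal F_{j,\delta}.\tag{11}
$$

**Theorem 4.** *Under (11), for $f\in\mathcal F$,*

$$
\big(E\|\hat f-f\|_2^2\big)^{1/2}\le\delta+S,\qquad\text{where }\ S=\Big(\frac{8}{c_0n}\sum_{j=1}^p\rho_j^2\log M_j\Big)^{1/2}.
$$

The proof is in Section 5.6.

**Remark 3.** Since $(\delta+S)^2\le3\delta^2+3S^2/2$, the MISE is at most $3\delta^2+12(c_0n)^{-1}\sum_j\rho_j^2\log M_j$. Theorem 5 of KM has $32$ in place of $12$ and a further term $32(c_0n)^{-1}(\sum_j\rho_j)^2$.

## 5. Proofs

### 5.1. A preliminary lemma

We use the classical moment bound behind Bernstein's inequality; see Boucheron, Lugosi and Massart (2013), Chapter 2. Note that it requires only an upper bound on $h$.

**Lemma 1.** *Let $h\in L_2(\mathbf Y)$. In density estimation, assume that $h\le\beta$, where $\beta\ge0$. In the white noise model, put $\beta=0$. For $\eta>0$, define $\lambda$ by $1/\lambda=1/\eta+\beta/3$. Then*

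$$
E\exp\{n\lambda\nu_n(h)\}\le\exp\{n\lambda\eta B\|h\|_2^2/2\}.
$$

*Proof.* In the white noise model, equality holds, because $\lambda=\eta$ and $\nu_n(h)\sim N(0,\|h\|_2^2/n)$.

In density estimation, we use

$$
e^x\le1+x+\frac{x^2}{2(1-\lambda\beta/3)},\qquad x\le\lambda\beta<3.
$$

For $x\le0$, this follows from $e^x\le1+x+x^2/2$. For $x>0$, it follows from the exponential series and $k!\ge2\cdot3^{k-2}$. Since $\lambda/(1-\lambda\beta/3)=\eta$ and $Eh^2(Y_1)\le B\|h\|_2^2$,

$$
Ee^{\lambda h(Y_1)}\le1+\lambda Eh(Y_1)+\lambda\eta B\|h\|_2^2/2\le\exp\{\lambda Eh(Y_1)+\lambda\eta B\|h\|_2^2/2\}.
$$

Independence gives the claim. $\square$

### 5.2. Proof of Theorem 1

Fix $\phi^0\in\mathcal F_\delta$ with $r_0=\|\phi^0-f\|_2\le\delta$. Consider one $\phi\in\mathcal F_\delta$ with $p_\phi>0$, and put $r=\|\phi-f\|_2$ and $h=Q(\phi-\phi^0)$. Then $\|h\|_2^2\le2\varrho^2(r^2+r_0^2)$ and, in density estimation, $h\le b$.

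If $\hat f=\phi$, then $\gamma_n(\phi^0)-\gamma_n(\phi)\ge0$. By (1), this difference equals $r_0^2-r^2+2\nu_n(h)$. Markov's inequality and Lemma 1, with $\beta=b$ and $\eta=\xi/(B\varrho^2)$, give

$$
p_\phi\le E\exp\Big\{\frac{n\lambda}{2}\big[r_0^2-r^2+2\nu_n(h)\big]\Big\}
\le\exp\Big\{\frac{n\lambda}{2}\big[r_0^2-r^2+2\xi(r^2+r_0^2)\big]\Big\}.
$$

Taking logarithms,

$$
(1-2\xi)\|\phi-f\|_2^2\le(1+2\xi)\delta^2+\frac{2}{n\lambda}\log\frac1{p_\phi}.
$$

Multiply by $p_\phi$ and sum over $\phi$. As $2/\lambda=2B\varrho^2/\xi+2b/3$, the result is (5).

It remains to compare constants. In the white noise model, (6) says that $\xi C_\tau\ge2/\xi$. In density estimation, isolating the square root in (6) and squaring gives $\xi C_\tau\ge2B_\infty/\xi+8B'_\infty/3$, and we have $\varrho\ge1$. In both cases $2/\lambda\le\xi C_\tau\varrho^2$, so (7) follows from (5) and (4). $\square$

### 5.3. Two lemmas for the remaining theorems

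The first lemma is a standard finite-class bound, stated for a selected function as in Russo and Zou (2020).

**Lemma 2.** *Let $\hat h$ be a random function with at most $N$ possible values, each satisfying the assumptions of Lemma 1 with the same $\beta$. Then*

$$
E\nu_n(\hat h)\le\Big(\frac{2B\log N}{n}\,E\|\hat h\|_2^2\Big)^{1/2}+\frac{\beta\log N}{3n}.
$$

*Proof.* Summing Lemma 1 over the possible values gives

$$
E\exp\{n\lambda[\nu_n(\hat h)-\eta B\|\hat h\|_2^2/2]\}\le N .
$$

By Jensen's inequality,

$$
E\nu_n(\hat h)\le\frac{\eta B}{2}E\|\hat h\|_2^2+\Big(\frac1\eta+\frac\beta3\Big)\frac{\log N}{n}.
$$

Take the infimum over $\eta>0$. $\square$

The second lemma contains the calculation common to Theorems 2 and 3. Write $\psi=\psi_n$ and, for $k\ge0$,

$$
\delta_k=2^{-k}\psi,\qquad N_k=\#\mathcal F_{\delta_k},\qquad w_k=c\delta_k^{1-a}.
$$

Then $w_k=q^kw_0$ with $q=2^{a-1}\in[1/2,1)$.

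**Lemma 3.** *Assume (G). Let $\tilde f$ be an $\mathcal F$-valued estimator and let $\epsilon\ge0$. Suppose that there are random functions $u_0,u_1,\ldots\in L_2(\mathbf Y)$ such that:*

1. *$(u_0,\dots,u_k)$ takes at most $N_0\cdots N_k$ values, for each $k\ge0$;*
2. *$\|u_0\|_2\le c\psi^{-a}(\|\tilde f-f\|_2+3\psi)$, and $\|u_k-u_{k-1}\|_2\le4w_k$ for $k\ge1$;*
3. *in density estimation, $b\ge u_0\ge u_1\ge\cdots$;*
4. *$E\|\tilde f-f\|_2^2\le\epsilon+2\sup_kE\nu_n(u_k)$.*

*Then $E\|\tilde f-f\|_2^2\le2\epsilon+K\psi^2$.*

*Proof.* Put $R=(E\|\tilde f-f\|_2^2)^{1/2}\le2B_2$ and $\kappa=\sqrt{2B}/C$. By (G), $\sqrt{2B/n}\,G(\psi)\le\kappa\psi^2$. Since the integrand of $G$ is nonincreasing and $\delta_j=2(\delta_j-\delta_{j+1})$,

$$
w_0\sqrt{\log N_0}\le G(\psi),\qquad\sum_{j\ge0}w_j\sqrt{\log N_j}\le2G(\psi).\tag{12}
$$

The first inequality gives $c\psi^{-a}\sqrt{(\log N_0)/n}\le\psi/C$. Lemma 2 with $\beta=b$, Minkowski's inequality and $\psi\le B_2$ now yield

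$$
E\nu_n(u_0)\le\kappa\psi(R+3\psi)+\frac{bB_2^{2a}}{3c^2C^2}\,\psi^2 .
$$

By condition 3, Lemma 2 applies to the increments $u_k-u_{k-1}$ with $\beta=0$ in both models. Hence, for every $m\ge0$,

$$
\begin{aligned}
E\nu_n(u_m-u_0)&\le4\sqrt{\frac{2B}{n}}\sum_{k\ge1}w_k\sum_{j=0}^k\sqrt{\log N_j}\\
&\le\frac{4}{1-q}\sqrt{\frac{2B}{n}}\sum_{j\ge0}w_j\sqrt{\log N_j}\le\frac{8\kappa}{1-q}\,\psi^2,
\end{aligned}
$$

where the last step uses (12). Condition 4 now gives

$$
R^2\le\epsilon+2\kappa\psi R+\Big(6\kappa+\frac{16\kappa}{1-q}+\frac{2bB_2^{2a}}{3c^2C^2}\Big)\psi^2 .
$$

The claim follows from $2\kappa\psi R\le R^2/2+2\kappa^2\psi^2$ and $6\le3/(1-q)$. $\square$

In both applications, condition 4 will come from the following consequence of (1):

$$
\gamma_n(\tilde f)\le\gamma_n(f)+\epsilon\quad\Longrightarrow\quad\|\tilde f-f\|_2^2\le\epsilon+2\nu_n[Q(\tilde f-f)].\tag{13}
$$

### 5.4. Proof of Theorem 2

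Fix $\epsilon>\epsilon_n$. Among the functions $g\in\{f,g_1,\dots,g_m\}$ with $\gamma_n(g)\le\gamma_n(f)+\epsilon$, let $\tilde f_m$ be one farthest from $f$. By separability, $\|\tilde f_m-f\|_2$ increases almost surely to a limit that is at least $\|\hat f-f\|_2$. It suffices to verify the conditions of Lemma 3 for $\tilde f=\tilde f_m$, which takes finitely many values. Monotone convergence and $\epsilon\downarrow\epsilon_n$ then give (8).

For $g\in\mathcal F$, let $\pi_kg\in\mathcal F_{\delta_k}$ be within $\delta_k$ of $g$. Fix $f^0\in\mathcal F_{2\psi}$ within $2\psi$ of $f$, and put

$$
u_k=Q(\pi_k\tilde f-f^0).
$$

Condition 1 is clear. Condition 2 follows from (9), since $\|\pi_0\tilde f-f^0\|_2\le\|\tilde f-f\|_2+3\psi$ and $\|\pi_kg-\pi_{k-1}g\|_2\le3\delta_k$.

For each $g\in\mathcal F$, the sequence $Q\pi_kg$ is Cauchy, because its increments have norms at most $3w_k$. As $Q$ is closed, its limit is $Qg$. Summing over the finitely many values $g$ of $\tilde f$, we get

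$$
E\big|\nu_n[Q(\pi_k\tilde f-\tilde f)]\big|\le n^{-1/2}\sum_g\|Q(\pi_kg-g)\|_2\longrightarrow0 .
$$

Also, $E\nu_n(Qf^0)=E\nu_n(Qf)=0$. Thus $E\nu_n(u_k)\to E\nu_n[Q(\tilde f-f)]$, and (13) gives condition 4. $\square$

### 5.5. Proof of Theorem 3

We apply Lemma 3 with $\tilde f=\hat f$ and $\epsilon=\epsilon_n$. Every $g\in\mathcal F$ lies in a bracket of $\mathcal F_{B_2}$, so the positivity of $Q$ gives $|Qg|\le B'_\infty$. Therefore $h=Q(\hat f-f)$ satisfies $h\le b$.

Enumerate each $\mathcal F_{\delta_k}$. Let $(\hat f_k^L,\hat f_k^U)$ be its first bracket containing $\hat f$, and let $(f_k^L,f_k^U)$ be its first bracket containing $f$. Define

$$
v_k=Q(\hat f_k^U-f_k^L),\qquad u_k=\min\{b,v_0,\dots,v_k\}.
$$

The brackets of $f$ are not random, so condition 1 holds. Condition 3 holds by construction.

By positivity,

$$
0\le v_k-h\le Q(\hat f_k^U-\hat f_k^L)+Q(f_k^U-f_k^L).
$$

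Hence $h\le u_k\le v_k$, and (10) gives $\|v_k-h\|_2\le2w_k$. It follows that $0\le u_{k-1}-u_k\le v_{k-1}-h$, so

$$
\|u_k-u_{k-1}\|_2\le2w_{k-1}\le4w_k .
$$

Since $b\ge0$, we have $|u_0|\le|v_0|$, and (10) gives $\|v_0\|_2\le c\psi^{-a}(\|\hat f-f\|_2+2\psi)$. This proves condition 2.

Finally, $P_nh\le P_nu_k$ and $\|Af\|_2^2\le B$. By the Cauchy–Schwarz inequality,

$$
\nu_n(h)\le\nu_n(u_k)+\int(u_k-h)(Af)\,d\nu\le\nu_n(u_k)+2\sqrt B\,w_k .
$$

Insert this in (13), take expectations and let $k\to\infty$ to obtain condition 4. $\square$

### 5.6. Proof of Theorem 4

Fix $\phi^0\in\mathcal F_\delta$ with $r_0=\|\phi^0-f\|_2\le\delta$, and put $R=(E\|\hat f-f\|_2^2)^{1/2}$. Write $\hat f=\sum_j\hat f_j$ and $\phi^0=\sum_j\phi_j^0$, with components in $\mathcal F_{j,\delta}$. Since $\gamma_n(\hat f)\le\gamma_n(\phi^0)$, identity (1) and Lemma 2 give

$$
\begin{aligned}
R^2-r_0^2&\le2\sum_{j=1}^pE\nu_n[Q(\hat f_j-\phi_j^0)]\\
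&\le\sum_{j=1}^p\Big(\frac{8\rho_j^2\log M_j}{n}\Big)^{1/2}\big(E\|\hat f_j-\phi_j^0\|_2^2\big)^{1/2}.
\end{aligned}
$$

By the Cauchy–Schwarz inequality and (11), the last sum is at most $S\,(E\|\hat f-\phi^0\|_2^2)^{1/2}\le S(R+r_0)$. Hence $R\le r_0+S\le\delta+S$. $\square$

## References

Asadi, A. R., Abbe, E. and Verdú, S. (2018). Chaining mutual information and tightening generalization bounds. In *Advances in Neural Information Processing Systems* **31**. arXiv:1806.03803.

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

Bass, R. F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. *Z. Wahrsch. Verw. Gebiete* **70** 591–608.

Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

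Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press.

Klemelä, J. and Mammen, E. (2009). Empirical risk minimization in inverse problems: Extended technical version. arXiv:0904.2977.

Klemelä, J. and Mammen, E. (2010). Empirical risk minimization in inverse problems. *Ann. Statist.* **38** 482–511. arXiv:1001.2089.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In *Proceedings of the 28th Conference on Learning Theory*. arXiv:1502.06134.

Massart, P. and Nédélec, É. (2006). Risk bounds for statistical learning. *Ann. Statist.* **34** 2326–2366.

Maurer, A. (2003). A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.* **4** Article 15.

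Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

Podlewski, J. and Szkutnik, Z. (2016). On a dense minimizer of empirical risk in inverse problems. *Opuscula Math.* **36** 671–679.

Russo, D. and Zou, J. (2020). How much does your data exploration overfit? Controlling bias via information usage. *IEEE Trans. Inform. Theory* **66** 302–323. arXiv:1511.05219.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical estimation. *IEEE Trans. Inform. Theory* **52** 1307–1321.
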